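# Homotopies of twists and K-theory: the general case and counterexamples

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that twisted topological K-theory is invariant under homotopies of twists for every second countable locally compact Hausdorff groupoid with a Haar system. Under the Baum–Connes conjecture, the same follows for reduced twisted C\*-algebras. This was known for transformation groups and for étale groupoids. We then show that some hypothesis is necessary, which answers a question of Gillaspy. There is a homotopy of 2-cocycles on a transformation group along which the K-groups are pairwise non-isomorphic. Using a recent theorem of OpenAI, we also obtain a counterexample on a finitely generated torsion-free group.

## 1. Introduction

Throughout, $I=[0,1]$. Groupoids are second countable, locally compact and Hausdorff, and have a Haar system. Coefficient algebras are separable.

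A *twist* over $\mathcal G$ is a central extension $\Sigma\to\mathcal G$ by $\mathbb T$ that is a locally trivial principal bundle. A *homotopy* of twists, or of 2-cocycles, is a twist, or a continuous 2-cocycle, on $\mathcal G\times I$.

### Known results

Gillaspy [G1] asked when a homotopy of 2-cocycles gives an isomorphism
$$K_*(C_r^*(\mathcal G,\omega_0))\cong K_*(C_r^*(\mathcal G,\omega_1)),\tag{1}$$
and noted that she knew no example where (1) fails.

Assuming the Baum–Connes conjecture with coefficients, (1) has been proved:

- for groups, by Echterhoff, Lück, Phillips and Walters [ELPW];
- for transformation groups, by Gillaspy [G1];
- for twists over ample groupoids, by Bönicke [B];
- for twists over all étale groupoids, by Bönicke and Proietti [BP, Theorem 4.6].

These proofs use a going-down principle, which is available for groups and for étale groupoids. Gillaspy [G2] also treated locally trivial bundles of amenable groups. To my knowledge, the general non-étale case was open, and no counterexample to (1) was known.

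### New results

For a twist $\Sigma$ and a $\mathcal G$-algebra $B$, write $B\rtimes_r(\mathcal G,\Sigma)$ for the reduced twisted crossed product. It equals $C_r^*(\mathcal G,\Sigma)$ when $B=C_0(\mathcal G^0)$. It is Morita equivalent to $(B\otimes\mathcal K_\Sigma)\rtimes_r\mathcal G$, where $\mathcal K_\Sigma$ is the field of compact operators recalled in §2.1. Tensor products of groupoid algebras are taken over the unit space.

Put $B_I=C(I,B)$. A homotopy $\Sigma$ gives evaluation maps
$$\mathrm{ev}_t:B_I\otimes\mathcal K_\Sigma\to B\otimes\mathcal K_{\Sigma_t},\qquad q_t:B_I\rtimes_r(\mathcal G\times I,\Sigma)\to B\rtimes_r(\mathcal G,\Sigma_t).$$

**Theorem A.** *Let $\Sigma$ be a homotopy of twists on an arbitrary groupoid $\mathcal G$, and let $B$ be a $\mathcal G$-algebra.*

1. *Each $\mathrm{ev}_t$ induces an isomorphism on $K_*^{\rm top}(\mathcal G;-)$.*
2. *If the assembly map is bijective for the two algebras $B\otimes\mathcal K_{\Sigma_0}$ and $B\otimes\mathcal K_{\Sigma_1}$, then*
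$$K_*(B\rtimes_r(\mathcal G,\Sigma_0))\cong K_*(B\rtimes_r(\mathcal G,\Sigma_1)).$$
*If $\mathcal G$ satisfies the Baum–Connes conjecture with coefficients, each $q_t$ induces an isomorphism on K-theory.*
3. *If $\mathcal G$ is a-T-menable, for example amenable, each $q_t$ is a KK-equivalence. The same holds for full crossed products.*

This contains [BP, Theorem 4.6]. It also contains the main theorem of [G1], because the conjecture with coefficients passes from $G$ to $G\ltimes X$ [CEO]. The proof needs no going-down principle. It moves the twist into the first variable of equivariant KK-theory, where properness makes the homotopy constant.

The next theorem shows that the Baum–Connes hypothesis in [G1] cannot be removed.

**Theorem B.** *There are a finitely presented group $\Gamma$, a second countable locally compact Hausdorff $\Gamma$-space $X$, and nonzero abelian groups $L_\ell$ with $\ell^2L_\ell=0$, one for each prime $\ell$, with the following property. For every family of open sets $U_\ell\subseteq I$, there is a homotopy of 2-cocycles on $\Gamma\ltimes X$ such that*
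$$K_i(C_r^*(\Gamma\ltimes X,\omega_t))\cong\bigoplus_{\ell\,:\,t\in U_\ell}L_\ell\qquad(i=0,1,\ t\in I).$$
*In particular, there is a homotopy for which $\omega_0=1$, the algebra at $t=0$ is contractible, and the groups $K_0(C_r^*(\Gamma\ltimes X,\omega_t))$, $t\in I$, are pairwise non-isomorphic.*

Finally, (1) fails even when $X$ is a point.

**Theorem C.** *For each irrational $\theta$, there is a finitely generated torsion-free group $\Gamma$ with both of the following properties.*

1. *There is a 2-cocycle $c:\Gamma\times\Gamma\to\mathbb Z$ such that $K_0(C_r^*(\Gamma))$ and $K_0(C_r^*(\Gamma,e^{2\pi i\theta c}))$ are not isomorphic as abstract groups.*
2. *There is a homotopy of 2-cocycles along which $K_0(C_r^*(\Gamma,\omega_t))$ takes $2^{\aleph_0}$ isomorphism types.*

Theorem C uses the main theorem of the 2026 preprint [OA], stated in §4.1, which shows that one particular Bott class vanishes. That statement alone does not distinguish K-groups up to isomorphism, so a further construction is needed. Theorems A and B are independent of [OA].

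## 2. Proof of Theorem A

We use Le Gall's theory $KK^{\mathcal G}$, with its tensor product, restriction and descent functors [LG]. A *proper* $\mathcal G$-algebra is a $\mathcal G\ltimes Z$-algebra for some second countable locally compact Hausdorff proper $\mathcal G$-space $Z$. By definition,
$$K_*^{\rm top}(\mathcal G;A)=\varinjlim_Z KK_*^{\mathcal G}(C_0(Z),A),$$
where $Z$ runs over the $\mathcal G$-compact subspaces of the universal proper $\mathcal G$-space [T1].

### 2.1. Stabilization

We recall the stabilization trick of Packer–Raeburn [PR] and van Erp–Williams [EW], in a form that commutes with evaluation.

Let $\Sigma$ be a twist over $\mathcal G$, acting on $B$ through $\mathcal G$. The circle gives central unitary multipliers $u_\zeta$ of $B\rtimes_r\Sigma$. The twisted crossed product is the direct summand on which $u_\zeta=\bar\zeta$. The summand on which $u_\zeta=1$ is $B\rtimes_r\mathcal G$.

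Let $H_\Sigma$ be the full Hilbert $C_0(\mathcal G^0)$-module obtained by completing
$$\{\xi\in C_c(\Sigma):\xi(\zeta\tau)=\bar\zeta\,\xi(\tau)\},\qquad \langle\xi,\eta\rangle(x)=\int_{\mathcal G^x}\bar\xi\eta\,d\lambda^x.$$
The groupoid $\Sigma$ acts on it by $(V_\sigma\xi)(\tau)=\xi(\sigma^{-1}\tau)$, and $V_{\zeta\sigma}=\zeta V_\sigma$. Hence $\operatorname{Ad}V$ makes $\mathcal K_\Sigma=\mathbb K(H_\Sigma)$ a $\mathcal G$-algebra.

Consider the $\Sigma$-algebra $L=B\otimes\mathbb K(H_\Sigma\oplus C_0(\mathcal G^0))$. The circle acts on $L$ by conjugation with the invariant multipliers $w_\zeta=\operatorname{diag}(\zeta,1)$. Thus $\zeta\mapsto w_\zeta^*u_\zeta$ is a representation of $\mathbb T$ by central multipliers of $L\rtimes_r\Sigma$. The summand on which $w_\zeta^*u_\zeta=\bar\zeta$ has diagonal corners
$$(B\otimes\mathcal K_\Sigma)\rtimes_r\mathcal G\qquad\text{and}\qquad B\rtimes_r(\mathcal G,\Sigma).$$
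Both corners are full, because the diagonal corners of $L$ are full. This is the required Morita equivalence. The same argument applies to full crossed products.

Now apply this construction to a twist over $\mathcal G\times I$. A $(\mathcal G\times I)$-algebra is also a $\mathcal G$-algebra, with the same crossed products. Restriction to $t$ is a homomorphism of the linking algebras just constructed. Therefore the Morita equivalences identify $[q_t]$ with the descent of $[\mathrm{ev}_t]$.

### 2.2. The homotopy is constant over a proper space

Fix a homotopy $\Sigma$ and a point $t\in I$. Define $(\mathcal G\times I)$-algebras
$$\mathcal K=\mathcal K_\Sigma,\qquad \mathcal K'=C(I,\mathcal K_{\Sigma_t}).$$
The averaging in the next lemma is a variant of that in [G1, §3].

**Lemma 2.1.** *For every proper $\mathcal G$-algebra $P$, there is an isomorphism of $(\mathcal G\times I)$-algebras $P_I\otimes\mathcal K\cong P_I\otimes\mathcal K'$.*

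*Proof.* Since $\mathcal G$ is paracompact, there is an isomorphism of principal bundles $\Sigma\cong\Sigma_t\times I$ that is the identity over $t$. Under it, multiplication over $s\in I$ has the form
$$\sigma\cdot_s\tau=\omega_s(g,h)\,\sigma\tau,$$
where $g,h\in\mathcal G$ are the images of $\sigma,\tau$. The function $\omega$ is continuous, satisfies the cocycle identity, and has $\omega_t=1$.

By homotopy lifting, $\omega_s=e^{ic_s}$ for a unique continuous real function $c$ with $c_t=0$. The coboundary of $c_s$ takes values in $2\pi\mathbb Z$, is continuous in $s$, and vanishes at $t$. So each $c_s$ is a real cocycle.

The bundle isomorphism identifies $H_\Sigma$ with $C(I,H_{\Sigma_t})$. The action over $s$ becomes
$$(V_\sigma^s\xi)(\sigma\tau)=e^{ic_s(g,h)}\xi(\tau).\tag{2}$$

Let $P$ be proper over $Z$, with anchor map $\rho:Z\to\mathcal G^0$. By [T1, Proposition 6.11], there is a cutoff function $\chi:Z\to[0,\infty)$. It is continuous and satisfies
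$$\int\chi(k^{-1}z)\,d\lambda^{\rho(z)}(k)=1,$$
and the integrand is supported in a fixed compact set when $z$ ranges over a compact set. For $g\in\mathcal G^{\rho(z)}$, put
$$b_s(z,g)=\int\chi(k^{-1}z)\,c_s(k^{-1},g)\,d\lambda^{\rho(z)}(k).$$
This function is jointly continuous. Integrate the identity
$$c_s(g,h)=c_s(k^{-1},g)+c_s(k^{-1}g,h)-c_s(k^{-1},gh)$$
against $\chi(k^{-1}z)$, and use left invariance in the middle term. This gives
$$c_s(g,h)=b_s(z,g)+b_s(g^{-1}z,h)-b_s(z,gh).\tag{3}$$

Let $W(z,s)$ be multiplication by $e^{ib_s(z,\cdot)}$. These operators define a unitary $W$ on the pullback of $H_\Sigma$ to $Z\times I$. By (2) and (3),
$$W(z,s)V_\sigma^s=e^{ib_s(z,g)}\,V_\sigma^t\,W(g^{-1}z,s).$$
The scalar disappears under conjugation. So $\operatorname{Ad}W$ is an equivariant $C_0(Z\times I)$-linear isomorphism between the pullbacks of $\mathcal K$ and $\mathcal K'$. Tensoring it with $P_I$ over $Z\times I$ proves the lemma. ∎

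### 2.3. Moving the twist to the first variable

**Proposition 2.2.** *For every proper $\mathcal G$-algebra $P$, possibly graded, the map*
$$(\mathrm{ev}_t)_*:KK_*^{\mathcal G}(P,B_I\otimes\mathcal K)\to KK_*^{\mathcal G}(P,B\otimes\mathcal K_{\Sigma_t})$$
*is bijective.*

*Proof.* For any $(\mathcal G\times I)$-algebra $A$, we have
$$KK_*^{\mathcal G}(P,A)=KK_*^{\mathcal G\times I}(P_I,A).$$
Indeed, the cycles are the same: a representation $\phi$ of $P$ on a Hilbert $A$-module extends uniquely to a $C(I)$-linear representation of $P_I$, by $\phi(p\otimes f)\xi=\phi(p)\xi f$. Under this identification, $(\mathrm{ev}_t)_*$ is restriction to $\mathcal G\times\{t\}$.

The circle acts trivially on $H_\Sigma\otimes\overline{H_\Sigma}$, so this is a full $(\mathcal G\times I)$-equivariant Hilbert module. Hence $\mathcal K\otimes\mathbb K(\overline{H_\Sigma})$ is equivariantly Morita equivalent to $C_0(\mathcal G^0\times I)$. Tensoring with $\mathcal K$ is therefore an autoequivalence of $KK^{\mathcal G\times I}$. The same holds for $\mathcal K'$, and for $\mathcal K_{\Sigma_t}$ in $KK^{\mathcal G}$.

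We obtain bijections
$$\begin{aligned}
KK_*^{\mathcal G\times I}(P_I,B_I\otimes\mathcal K)
&\cong KK_*^{\mathcal G\times I}(P_I\otimes\mathcal K',B_I\otimes\mathcal K\otimes\mathcal K')\\
&\cong KK_*^{\mathcal G\times I}(P_I\otimes\mathcal K,B_I\otimes\mathcal K'\otimes\mathcal K)\\
&\cong KK_*^{\mathcal G\times I}(P_I,B_I\otimes\mathcal K').
\end{aligned}$$
The first is tensoring with $\mathcal K'$. The second uses Lemma 2.1 and the flip. The third is the inverse of tensoring with $\mathcal K$.

Restriction to $t$ intertwines each of these with the corresponding bijection of $KK^{\mathcal G}$-groups. So restriction is bijective on the first group if and only if it is bijective on the last. On the last group it is induced by
$$C(I,B\otimes\mathcal K_{\Sigma_t})\to B\otimes\mathcal K_{\Sigma_t},$$
which is an equivariant homotopy equivalence. ∎

*Proof of Theorem A.* Part 1 follows by taking $P=C_0(Z)$ and passing to the limit. Part 2 follows from part 1, naturality of assembly, and §2.1.

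For part 3, Tu [T2] proves that an a-T-menable groupoid has a proper algebra $\mathcal P$ such that $C_0(\mathcal G^0)$ is a retract of $\mathcal P$ in $KK^{\mathcal G}$. Every $\mathcal G$-algebra $A$ is then a retract of the proper algebra $A\otimes\mathcal P$. So Proposition 2.2 holds with any $A$ in place of $P$. By the Yoneda lemma, $\mathrm{ev}_t$ is a $KK^{\mathcal G}$-equivalence. Apply reduced or full descent, and then §2.1. ∎

## 3. Proof of Theorem B

We use spectral projections of expanders, following Higson–Lafforgue–Skandalis [HLS] and Willett–Yu [WY]. The new point is that, on graphs of large girth, a cocycle can reverse the sign of the adjacency operator on an arbitrary subfamily. This gives uncountably many rank sequences, while the untwisted algebra has only countably many.

### 3.1. The group and a space of configurations

Take the non-bipartite 6-regular Ramanujan graphs of Lubotzky–Phillips–Sarnak [LPS]. Their girths tend to infinity, and their diameters are bounded by a constant times their girths. Their adjacency matrices have the simple eigenvalue $6$, and all other eigenvalues lie in $[-2\sqrt5,2\sqrt5]\subset[-5,5]$.

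By Osajda's theorem [O, Theorems 1 and 4], a subsequence $(\Theta_n)$ embeds isometrically in the Cayley graph of a group $\Gamma_0$ with a finite symmetric generating set $F\not\ni e$. The group $\Gamma_0$ can be taken recursively presented [O, Remark 2.8]. By Higman's embedding theorem, it lies in a finitely presented group $\Gamma$.

Let $Y_n\subset\Gamma_0$ be the vertex set of $\Theta_n$. The graph distance between $y,y'\in Y_n$ is $|y^{-1}y'|_F$. We may assume that the graphs are simple and have distinct sizes.

Let $\Gamma$ act on $\{0,1,2\}^\Gamma$ by $(gx)(h)=x(g^{-1}h)$. Choose a configuration $x_n$ with support $Y_n$ that takes the value $2$ exactly once. Its stabilizer is trivial. Put
$$O_n=\Gamma x_n,\qquad \Omega=\overline{\textstyle\bigcup_nO_n}\setminus\{0\}.$$
Then $\Omega$ is a second countable locally compact $\Gamma$-space.

Each $O_n$ is closed in $\Omega$, because $gx_n\to0$ as $g\to\infty$. Its points are also isolated. Indeed, a translate of some $x_m$ that agrees with $x_n$ on $Y_n\cup Y_nF$ must equal $x_n$, since its support is connected.

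As in [G1], the arrow $(g,x)$ has range $x$ and source $g^{-1}x$. We write $c(x;g,h)$ for the value of a cocycle on $((g,x),(h,g^{-1}x))$.

### 3.2. A cocycle for every subset of $\mathbb N$

Orient the edges of each $\Theta_n$. Choose a geodesic between each ordered pair of vertices, so that reversing the pair reverses the geodesic. Let $a_n(y,y')$ be the number of edges crossed forwards minus the number crossed backwards. Thus $a_n$ is antisymmetric and equals $\pm1$ on adjacent pairs.

A closed walk shorter than the girth lies in a tree, so it crosses each edge equally often in both directions. Hence
$$a_n(y_0,y_1)+a_n(y_1,y_2)-a_n(y_0,y_2)=0\tag{4}$$
whenever the three pairwise distances have sum less than the girth. For $x\in O_n$, translate $a_n$ to a function $a_x$ on pairs of points of $\operatorname{supp}x$.

Enumerate $\Gamma$ as $\gamma_0=e,\gamma_1,\dots$. For $x\in\Omega$, put $\nu_x(g)=g\gamma_k$, where $k$ is least with $x(g\gamma_k)\ne0$. The map $\nu_x$ retracts $\Gamma$ onto $\operatorname{supp}x$, and $\nu_{hx}(hg)=h\nu_x(g)$. For fixed $g$, the function $x\mapsto\nu_x(g)$ is locally constant.

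For $S\subseteq\mathbb N$, define
$$b_S(g,x)=\begin{cases}a_x(\nu_x(e),\nu_x(g))&\text{if }x\in O_n\text{ for some }n\in S,\\0&\text{otherwise,}\end{cases}$$
$$c_S(x;g,h)=b_S(g,x)+b_S(h,g^{-1}x)-b_S(gh,x).$$
The function $b_S$ need not be continuous, but its coboundary is.

**Lemma 3.1.** *$c_S$ is a continuous normalized integer-valued 2-cocycle on $\Gamma\ltimes\Omega$.*

*Proof.* Only continuity at a point $x\notin\bigcup O_n$ needs proof. Fix $g,h$. On a neighbourhood of $x$, the points
$$y_0=\nu_{x'}(e),\qquad y_1=\nu_{x'}(g),\qquad y_2=\nu_{x'}(gh)$$
do not depend on $x'$. For $x'$ in this neighbourhood, $c_S(x';g,h)$ is either zero or the left side of (4) with $a_{x'}$ in place of $a_n$.

In the second case the graph distances are $|y_i^{-1}y_j|_F$, independently of $x'$. So (4) applies outside finitely many of the orbits $O_n$. Removing these closed sets leaves a neighbourhood of $x$ on which $c_S(\cdot\,;g,h)=0$. ∎

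Put $A_S=C_r^*(\Gamma\ltimes\Omega,e^{i\pi c_S})$. In particular, $A_\emptyset$ is the untwisted algebra.

Let $\alpha\in\mathbb R$. Over the clopen orbit $O_n$, the groupoid is the pair groupoid of $\Gamma$, and multiplication by $e^{i\pi\alpha b_S}$ removes the cocycle $e^{i\pi\alpha c_S}$. The matrix formula
$$\lambda_n^\alpha(f)(g,g')=(e^{i\pi\alpha b_S}f)(g^{-1}g',g^{-1}x_n)\tag{5}$$
therefore defines a homomorphism
$$\lambda_n^\alpha:C_r^*(\Gamma\ltimes\Omega,e^{i\pi\alpha c_S})\to\mathbb K(\ell^2\Gamma).$$
Note that $\lambda_n^0$ is defined on $A_\emptyset$ and does not depend on $S$.

**Lemma 3.2.** *There is a projection $p_S\in A_S$ such that $\lambda_n^1(p_S)$ has rank one for $n\in S$ and is zero for $n\notin S$.*

*Proof.* The family $(\lambda_n^1)_n$ is faithful. Indeed, its diagonal matrix entries are the values of the faithful conditional expectation $A_S\to C_0(\Omega)$ on the dense set $\bigcup O_n$.

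Let $\Delta$ be the characteristic function of the compact open set
$$\{(g,x):g\in F,\ x(e)\ne0,\ x(g)\ne0\}.$$
By (5), $\lambda_n^1(\Delta)$ is supported on $\ell^2(Y_n)$. There it is the adjacency matrix of $\Theta_n$ if $n\notin S$, and minus that matrix if $n\in S$.

So $\Delta$ is self-adjoint, with spectrum in $\{-6\}\cup[-5,6]$. Let $p_S$ be its spectral projection for $\{-6\}$. ∎

### 3.3. A nonzero boundary class

For a prime $\ell$, let $M_\ell$ be the Moore space $S^1\cup_\ell D^2$ with a base point in $S^1$ removed. Then $K_0(C_0(M_\ell))=\mathbb Z/\ell$.

For every C\*-algebra $A$, the groups $K_*(A\otimes C_0(M_\ell))$ are killed by $\ell^2$. This follows from the six-term sequence for the two open cells of $M_\ell$, whose connecting maps are multiplication by $\pm\ell$.

The maps $\lambda_n^0\otimes\mathrm{id}$ give a homomorphism
$$\mathrm{rk}_\ell:K_0(A_\emptyset\otimes C_0(M_\ell))\to(\mathbb Z/\ell)^{\mathbb N}.$$
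Its image is countable, because $A_\emptyset$ is separable. There are countably many primes and uncountably many subsets of $\mathbb N$. We can therefore fix $S$ such that
$$1_S\notin\operatorname{im}(\mathrm{rk}_\ell)\quad\text{for every prime }\ell.\tag{6}$$

Put $\varphi(s)=\min(1,2s)$. With $\Gamma$ acting trivially on the parameter $s$, define
$$E=C_r^*\big(\Gamma\ltimes(\Omega\times[0,1]),e^{i\pi\varphi(s)c_S}\big),$$
$$J=C_r^*\big(\Gamma\ltimes(\Omega\times[0,1)),e^{i\pi\varphi(s)c_S}\big).$$
There are evaluation maps $e_0:E\to A_\emptyset$ and $e_1:E\to A_S$.

**Lemma 3.3.** *$K_1(J\otimes C_0(M_\ell))\ne0$ for every prime $\ell$.*

*Proof.* We first check that
$$0\to J\to E\xrightarrow{e_1}A_S\to0\tag{7}$$
is exact. This is not automatic, since $\Gamma$ is not an exact group.

Choose $\psi\in C(I)$ supported in $[1/2,1]$ with $\psi(1)=1$. The norm of $E$ is the supremum of the reduced norms over $s\in I$, and the cocycle is constant on $[1/2,1]$. Hence $f\mapsto f\otimes\psi$ extends to a bounded linear section $\kappa:A_S\to E$ of $e_1$.

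For a compactly supported continuous function $f$, the function $f-\kappa e_1(f)$ vanishes at $s=1$ and so belongs to $J$. By continuity, $f-\kappa e_1(f)\in J$ for all $f\in E$. Thus $\ker e_1=J$.

Let $m$ be the generator $1$ of $K_0(C_0(M_\ell))=\mathbb Z/\ell$. Suppose that $[p_S]\otimes m$ lifts to a class $y\in K_0(E\otimes C_0(M_\ell))$. Formula (5), with $\alpha=\varphi(s)$, defines a homomorphism $E\to C(I,\mathbb K(\ell^2\Gamma))$ for each $n$. Thus $\lambda_n^0e_0$ and $\lambda_n^1e_1$ are homotopic. Lemma 3.2 now gives
$$\mathrm{rk}_\ell\big((e_0\otimes\mathrm{id})_*y\big)=1_S,$$
which contradicts (6).

Therefore $[p_S]\otimes m$ has nonzero image under the boundary map of (7) tensored with $C_0(M_\ell)$. ∎

*Proof of Theorem B.* Put
$$L_\ell=K_0(J\otimes C_0(M_\ell))\oplus K_1(J\otimes C_0(M_\ell)).$$
This group is nonzero and is killed by $\ell^2$. Let
$$X=\Omega\times[0,\infty)\times\mathbb T\times\bigsqcup_\ell M_\ell,$$
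with $\Gamma$ acting on the first factor only.

Choose continuous functions $f_\ell:I\to[0,1]$ with $\{f_\ell>0\}=U_\ell$. For $s\in[0,\infty)$, $\zeta\in\mathbb T$ and $w\in M_\ell$, define
$$\omega_t((x,s,\zeta,w);g,h)=\exp\big(i\pi\min(1,sf_\ell(t))\,c_S(x;g,h)\big).$$
This is a homotopy of 2-cocycles. The algebra $C_r^*(\Gamma\ltimes X,\omega_t)$ is a direct sum indexed by $\ell$, and there are two cases.

- If $f_\ell(t)=0$, the summand is $A_\emptyset\otimes C_0([0,\infty))\otimes C(\mathbb T)\otimes C_0(M_\ell)$. It is contractible.
- If $f_\ell(t)>0$, there is a homeomorphism $[0,\infty)\to[0,1)$ carrying $\min(1,sf_\ell(t))$ to $\varphi$. The summand is then $J\otimes C(\mathbb T)\otimes C_0(M_\ell)$, and both its K-groups are $L_\ell$.

This proves the formula.

For the last assertion, take $U_\ell=(r_\ell,1]$, where $(r_\ell)$ enumerates $\mathbb Q\cap[0,1)$. Then $\omega_0=1$ and the algebra at $0$ is contractible. The K-groups at $t$ have nonzero $\ell$-torsion exactly when $r_\ell<t$, so they determine $t$. ∎

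## 4. Proof of Theorem C

### 4.1. Inputs

We use the following result.

**Theorem (OpenAI [OA, Theorem 1.1]).** *There are a finitely generated torsion-free group $G$, a subgroup $D\cong\mathbb Z^2$, and a class in $H^2(G;\mathbb Z)$ whose restriction to $D$ pairs to $1$ with the fundamental class of the torus, such that the rank-zero Bott generator $\beta\in K_0(C_r^*D)$ maps to zero in $K_0(C_r^*G)$.*

Represent this cohomology class by a normalized cocycle $c_0$. For a basis $u,v$ of $D$, we have $c_0(u,v)-c_0(v,u)=\pm1$. For a group $H$ with a given homomorphism to $G$, and for $\alpha\in\mathbb R$, write
$$K_i(H,\alpha)=K_i(C_r^*(H,e^{2\pi i\alpha c_0})),$$
where $c_0$ is pulled back to $H$.

We also use Pimsner's Mayer–Vietoris sequences for reduced crossed products by amalgams and HNN extensions [P]. They apply to twisted group algebras by stabilization.

For an amalgam, we use the sequence in the following form. The suspension of the reduced amalgamated free product is KK-equivalent, by the canonical map, to the double mapping cone of the two edge inclusions [FG, Theorem 4.1], [H]. In particular, the sequence is natural under automorphisms that preserve the decomposition.

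### 4.2. An amalgam that records the vanishing

For a set $P$ of odd primes, let $R_P\subset\mathbb Q$ be the additive subgroup generated by $1$ and the numbers $1/p$, $p\in P$. Put
$$\Lambda_P=(G\times\mathbb Q)*_{D\times R_P}(G\times\mathbb Q).$$
This group is countable and torsion-free. The two projections onto $G$ define a homomorphism $\Lambda_P\to G$.

Let $j:D\to G$ be the inclusion, and define
$$C_\alpha=\operatorname{coker}\big((j_*,-j_*):K_0(D,\alpha)\to K_0(G,\alpha)^2\big).$$
This countable group has the distinguished element $([1],0)$. We will not compute it. What matters is that it does not depend on $P$.

Write $K[\frac12]$ for $K\otimes\mathbb Z[\frac12]$, and fix the irrational number $\theta$.

**Lemma 4.1.** *For $\alpha\in\{0,\theta\}$, there is an isomorphism*
$$K_0(\Lambda_P,\alpha)[\tfrac12]\cong(C_\alpha\oplus V\oplus N\oplus W)[\tfrac12],$$
*where $V$ is divisible, $N$ is free abelian, and*
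$$W\cong R_P\ \text{ if }\alpha=0,\qquad W=0\ \text{ if }\alpha=\theta.$$
*The unit class corresponds to the distinguished element of $C_\alpha$.*

*Proof.* For a C\*-algebra $A$ and a nonzero subgroup $R\subseteq\mathbb Q$, there is a natural decomposition
$$K_i(A\otimes C^*R)=K_i(A)\oplus(K_{1-i}(A)\otimes R).$$
To see this, write $R$ as an increasing union of infinite cyclic groups and split off the trivial character.

The Mayer–Vietoris sequence therefore gives
$$0\to C_\alpha\oplus V\to K_0(\Lambda_P,\alpha)\to N\oplus W\to0,\tag{8}$$
where
$$\begin{aligned}
V&=\operatorname{coker}\big(K_1(D,\alpha)\otimes R_P\to(K_1(G,\alpha)\otimes\mathbb Q)^2\big),\\
N&=\ker\big(K_1(D,\alpha)\to K_1(G,\alpha)\big),\\
W&=\ker\big(K_0(D,\alpha)\otimes R_P\to K_0(G,\alpha)\otimes\mathbb Q\big).
\end{aligned}$$
The group $V$ is a quotient of a rational vector space, so it is divisible. The group $N$ is a subgroup of $K_1(D,\alpha)\cong\mathbb Z^2$, so it is free.

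If $\alpha=\theta$, the twisted algebra of $D$ is an irrational rotation algebra. Its trace is injective on its $K_0$-group $\mathbb Z^2$ [PV1], [R]. This trace extends to the canonical trace on the twisted algebra of $G$. So $j_*$ is rationally injective on $K_0$, and $W=0$.

If $\alpha=0$, then $K_0(D,0)=\mathbb Z[1]\oplus\mathbb Z\beta$. The class $[1]$ has infinite order in $K_0(G,0)$, by the trace, while $j_*\beta=0$. Hence $W=\beta\otimes R_P$.

It remains to split (8). Let $\varepsilon$ be the involution of $\Lambda_P$ that fixes both copies of $G$ and negates both copies of $\mathbb Q$. It preserves the cocycle. In (8), it acts by $+1$ on $C_\alpha$ and $N$, and by $-1$ on $V$ and $W$.

After inverting $2$, the sequence is the direct sum of its two eigenspace sequences. The positive one splits because $N[\frac12]$ is free over $\mathbb Z[\frac12]$. The negative one splits because $V[\frac12]$ is divisible. ∎

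### 4.3. Finite generation

**Lemma 4.2.** *Every countable torsion-free group $\Lambda$ embeds in a finitely generated torsion-free group $\Gamma$ with the following properties.*

1. *Every normalized 2-cocycle on $\Lambda$ with values in a trivial module $M$ extends to $\Gamma$.*
2. *For every circle-valued 2-cocycle $\omega$ on $\Gamma$, the group $K_0(C_r^*(\Gamma,\omega))$ is the direct sum of $K_0(C_r^*(\Lambda,\omega))$ and a free abelian group.*

*Proof.* We use the classical Higman–Neumann–Neumann embedding. Enumerate $\Lambda$ as $g_0,g_1,\dots$, and put $\Lambda'=\Lambda*F(a,b)$. Let $\Gamma$ be the HNN extension of $\Lambda'$ with stable letter $d$ and relations
$$d(a^nba^{-n})d^{-1}=g_nb^nab^{-n}\qquad(n\ge0).$$
The families $(a^nba^{-n})$ and $(g_nb^nab^{-n})$ are free, as one sees by projecting to $F(a,b)$. So the edge group is a free group $F_\infty$. The group $\Gamma$ is torsion-free and is generated by $a,b,d$.

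A cocycle on $\Lambda$ extends to $\Lambda'$ by the retraction. The exact sequence
$$H^2(\Gamma;M)\to H^2(\Lambda';M)\to H^2(F_\infty;M)=0$$
extends its class to $\Gamma$. Coboundaries extend because 1-cochains do. This proves part 1.

Every twisted reduced algebra of a free group is isomorphic to the untwisted one. Its $K_0$ is $\mathbb Z[1]$ and its $K_1$ is free abelian [PV2]. The sequence for the free product shows that $\Lambda\subset\Lambda'$ induces an isomorphism on twisted $K_0$. The HNN sequence contains
$$\mathbb Z[1]\to K_0(C_r^*(\Lambda',\omega))\to K_0(C_r^*(\Gamma,\omega))\to K_1(C_r^*F_\infty).$$
The first map is the difference of the maps induced by two unital embeddings, so it is zero. The image of the last map is free abelian. This proves part 2. ∎

### 4.4. Distinguishing the groups

We use a simple form of Baer's types. For an element $x$ of an abelian group $K$, let $\delta(x)$ be the set of odd primes $p$ with $x\in pK$, taken modulo finite sets. Put
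$$\mathcal T(K)=\{\delta(x):x\in K\}.$$
This isomorphism invariant has the following elementary properties.

- It is countable when $K$ is countable.
- $\mathcal T(K[\frac12])=\mathcal T(K)$, since inverting $2$ does not change $K/pK$ for odd $p$.
- In a direct sum, $\delta(x)$ is the intersection of its values on the components of $x$.
- On a divisible group, $\delta$ is the set of all odd primes.
- On a nonzero element of a free abelian group, $\delta$ is empty. On a nonzero element of $R_P$, it is $P$.

*Proof of Theorem C.* For $T\subseteq\mathbb N$, put $\alpha_n^T=0$ if $n\in T$, and $\alpha_n^T=\theta$ otherwise. Let $C(T)$ be the quotient of $\bigoplus_nC_{\alpha_n^T}$ that identifies all the distinguished elements.

Up to isomorphism, $C(T)$ depends only on the cardinalities of $T$ and its complement. Hence
$$\mathcal J=\bigcup_{T\subseteq\mathbb N}\mathcal T(C(T))$$
is countable. Partition the odd primes into infinitely many infinite sets. In the $n$-th set, choose an infinite subset $P_n$ whose class modulo finite sets is not in $\mathcal J$.

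Let $\Lambda$ be the free product of the groups $\Lambda_{P_n}$, and let $\Gamma\supset\Lambda$ be given by Lemma 4.2. Let $c^{(n)}$ be the pullback of $c_0$ along $\Lambda\to\Lambda_{P_n}\to G$, where the first map kills the other free factors. Together these form a cocycle with values in $\bigoplus_n\mathbb Z$. Extend this cocycle to $\Gamma$.

For $\alpha=(\alpha_n)\in\mathbb R^{\mathbb N}$, define
$$\omega^\alpha=\exp\Big(2\pi i\sum_n\alpha_nc^{(n)}\Big).$$
The sum is finite at each pair of group elements. So $\omega^\alpha$ depends continuously on $\alpha$ in the product topology.

Write $K(T)=K_0(C_r^*(\Gamma,\omega^{\alpha^T}))$. By Mayer–Vietoris and continuity, the twisted $K_0$-group of a free product is the direct sum of those of the factors, with the unit classes identified. Lemmas 4.1 and 4.2 therefore give
$$K(T)[\tfrac12]\cong\Big(C(T)\oplus V_T\oplus N_T\oplus\bigoplus_{m\in T}R_{P_m}\Big)[\tfrac12],\tag{9}$$
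with $V_T$ divisible and $N_T$ free abelian.

We claim that
$$P_n\in\mathcal T(K(T))\iff n\in T.$$
If $n\in T$, use the element $1\in R_{P_n}$.

Conversely, suppose that $n\notin T$ and that an element $x$ of the bracketed group in (9) has $\delta(x)=P_n$. Its component in $N_T$ vanishes, because $P_n$ is infinite. Its components in the groups $R_{P_m}$ vanish, because $P_n$ is also disjoint from each of these $P_m$. The divisible component does not affect $\delta$. So $P_n\in\mathcal T(C(T))\subseteq\mathcal J$, contrary to the choice of $P_n$.

Thus the groups $K(T)$, $T\subseteq\mathbb N$, are pairwise non-isomorphic. Part 1 follows by taking $c=\sum_nc^{(n)}$ and comparing $T=\mathbb N$ with $T=\emptyset$.

For part 2, choose a homeomorphism from the middle-thirds Cantor set onto $\{0,\theta\}^{\mathbb N}$. Extend it affinely over the complementary intervals to a continuous path $\alpha:I\to\mathbb R^{\mathbb N}$. The homotopy $\omega_t=\omega^{\alpha(t)}$ realizes every $K(T)$. ∎
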